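\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newlist{rome}{enumerate}{2}
\setlist[rome]{label=\textup{(\roman*)},leftmargin=1.1cm}

\newcommand{\bD}{\mathbb D}
\newcommand{\bM}{\mathbb M}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
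\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Dir}{\mathrm{Dir}_f}
\newcommand{\Dia}{\mathrm{Dia}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\mathrm h}
\newcommand{\dlim}[1]{\lim\nolimits^{#1}}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Psh}{P}
\DeclareMathOperator{\Ind}{Ind}

\title{The enhancement problem for Grothendieck derivators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine whether the axioms of a strong derivator force it to come from an $\infty$-category. On finite direct categories they do not: over any nonzero commutative ring we construct, in ZFC, an essentially small triangulated derivator that has no enhancement.

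For locally small derivators defined on all the categories of a universe $V_\kappa$, we prove that every strong derivator has an enhancement if and only if $\lim^4$ vanishes on $\kappa$-indexed systems of small abelian groups. When $\kappa$ is weakly compact, strong derivators and bicomplete $\infty$-categories form biequivalent $2$-categories. In the constructible universe, this happens for no other $\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Indexed categories and their associated fibrations can encode a good deal of coherence without leaving ordinary category theory. Moser and Sarazola \cite{MS} give an instance of this. Using only marked $1$-categories, they turn the Grothendieck construction into a Quillen equivalence, and they show that it agrees with Lurie's unstraightening \cite{HTT}. Their comparison belongs to a larger question: how much of the theory of $\infty$-categories is already contained in that of ordinary indexed categories?

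The most ambitious answer was proposed by Grothendieck \cite{Der} and, in related forms, by Heller \cite{Heller}, Keller \cite{Keller} and Franke \cite{Franke}. It says that a homotopy theory should simply \emph{be} an indexed category $I\mapsto\bD(I)$, whose base is a $2$-category of diagram shapes, subject to a few axioms about Kan extensions. Such an object is a \emph{derivator}. An $\infty$-category $\cC$ with enough limits and colimits yields the derivator
\[ \Ho(\cC)\colon I\longmapsto \h\Fun(I,\cC), \]
and we call $\cC$ an \emph{enhancement} of any derivator equivalent to this one. The derivators of model categories and of pretriangulated dg categories are of this form. They are moreover \emph{strong}, which means that arrows and commutative squares in $\bD(I)$ can be lifted to coherent ones. The two foundations describe the same objects precisely if every strong derivator has an enhancement.

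Several partial results are known. Renaudin \cite{Renaudin} compares combinatorial model categories with the derivators that are given as localizations of presheaf derivators. Arlin \cite{Arlin} proves that small $\infty$-categories embed into prederivators, and Fuentes-Keuthan, K\k{e}dziorek and Rovelli \cite{FKR} describe the image up to isomorphism. The closest work is Arlin's thesis \cite{ArlinThesis}, which uses a $2$-categorical Brown representability theorem to give conditions under which the \emph{small} sub-prederivators of a derivator come from $\infty$-categories. On the negative side, there are derivators that are not strong \cite{Lagkas}, and triangulated categories without models \cite{MSS,RVdB}. To our knowledge, no strong derivator without an enhancement was known.

We treat the problem for the two standard choices of shapes. The first is the $2$-category $\Dir$ of finite direct categories, on which triangulated derivators are usually defined \cite{Mal}. Here the answer is negative.

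\begin{theoremA}\label{thmA}
For every nonzero commutative ring $k$, there is an essentially small $k$-linear strong stable derivator on $\Dir$ that has no enhancement. Even its restriction to finite posets has none.
\end{theoremA}

The second choice is that of all small categories. We interpret ``small'' by means of a universe $V_\kappa$, where $\kappa$ is an inaccessible cardinal. The answer turns out to be governed by one cohomological property of $\kappa$.

\begin{theoremA}\label{thmB}
The following are equivalent.
\begin{rome}
\item Every locally small strong derivator on $\Cat$ is equivalent to $\Ho(\cC)$ for a locally small bicomplete $\infty$-category $\cC$.
\item Every locally small strong stable derivator on $\Cat$ has an enhancement.
\item We have $\dlim4 B=0$ for every inverse system $(B_\alpha)_{\alpha<\kappa}$ of small abelian groups.
\end{rome}
\end{theoremA}

For a sufficiently large universe, the two foundations thus agree, and they do so on morphisms and $2$-cells as well.

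\begin{theoremA}\label{thmC}
If $\kappa$ is weakly compact, then $\Ho$ is a biequivalence from the homotopy $2$-category of locally small bicomplete $\infty$-categories to the $2$-category of locally small strong derivators on $\Cat$. If $V=L$ and $\kappa$ is not weakly compact, then some locally small strong stable derivator on $\Cat$ has no enhancement.
\end{theoremA}

The second statement combines Theorem~\ref{thmB} with a nonvanishing theorem of Bergfalk and Lambie-Hanson \cite{BLH}. No hypothesis on $\kappa$ is needed for compactly generated stable derivators; see Corollary~\ref{cor:compact}.

Let us explain where the number $4$ comes from. A derivator as in (i) is the union of a chain of small pieces, and each piece has an enhancement. The derivator records how these enhancements fit together only in the homotopy $2$-category of $\infty$-categories. The missing coherences form a right fibration over $\kappa$ with $2$-connected fibers, and the first obstruction to a section lies in a fourth derived limit. Conversely, we realize any given class in $\dlim4$ as an obstruction, by regluing a chain of derived categories along a $2$-cocycle of central units. There is a precedent for the role of homological dimension in the failure of Brown representability found by Christensen, Keller and Neeman \cite{CKN}.

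The enhancement of the small pieces, Corollary~\ref{cor:small}, is a result of the kind obtained in \cite{ArlinThesis}. The strategy of extending a derivator to $\infty$-categories and then running a Brown-type argument is Arlin's, and we claim no priority for that step. We prove it in full because we need it under the usual axioms alone.

Two questions remain open here. We do not know whether condition (iii) implies weak compactness in ZFC. Also, Theorem~\ref{thmA} concerns a derivator, and we make no claim about enhancements of its underlying triangulated category.

\subsection*{Outline}
Section~\ref{sec:der} reviews derivators and derived limits. Section~\ref{sec:exotic} constructs the counterexamples and proves Theorem~\ref{thmA}. In Section~\ref{sec:gluing} we use the Grothendieck construction to glue coherent diagrams in an abstract derivator. Sections~\ref{sec:small} and~\ref{sec:large} produce enhancements, first for small pieces and then for whole derivators, and prove Theorems~\ref{thmB} and~\ref{thmC}.

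\section{Derivators and derived limits}\label{sec:der}

We start by fixing our conventions. An $\infty$-category is a quasi-category, and $\h\cC$ is the homotopy category of $\cC$. A category is \emph{finite direct} if its nerve has finitely many nondegenerate simplices.

Whenever $\Cat$ is mentioned, an inaccessible cardinal $\kappa$ is fixed. An object is \emph{small} if it is equivalent to one in $V_\kappa$, and $\Cat$ is the $2$-category of categories in $V_\kappa$. A category or $\infty$-category is \emph{locally small} if it has cardinality at most $\kappa$, up to equivalence, and small hom-sets or mapping spaces. It is \emph{bicomplete} if it has small limits and colimits. Theorem~\ref{thmA} does not use $\kappa$.

\begin{defn}
Let $\Dia$ be $\Dir$ or $\Cat$. A \textbf{prederivator} on $\Dia$ is a strict $2$-functor $\bD$ from $\Dia^\op$ to categories, preserving the direction of $2$-cells. Morphisms of prederivators are pseudonatural transformations, and $2$-cells are modifications. We write $u^*=\bD(u)$, and $X_i\in\bD([0])$ for the value of $X\in\bD(I)$ at $i\in I$.

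A prederivator is a \textbf{derivator} if the following hold.
\begin{enumerate}[label=(Der\arabic*),leftmargin=1.7cm]
\item It takes coproducts in $\Dia$ to products, up to equivalence.
\item A morphism of $\bD(I)$ is invertible if all its values are.
\item Each $u^*$ has a left adjoint $u_!$ and a right adjoint $u_*$.
\item The canonical maps identify $(u_!X)_j$ with the colimit of $X$ over $u\downarrow j$, and $(u_*X)_j$ with its limit over $j\downarrow u$.
\end{enumerate}
Here colimits and limits are the adjoints associated with functors to $[0]$. A derivator is \textbf{strong} if each functor $\bD(I\times[1])\to\bD(I)^{[1]}$ is full and essentially surjective. It is \textbf{stable} if $\bD([0])$ is pointed and the cartesian and cocartesian squares coincide. It is locally small, or essentially small, if all the categories $\bD(I)$ are. A morphism is \textbf{cocontinuous} if it commutes with all the functors $u_!$.
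\end{defn}

\begin{rem}\label{rem:standard}
We freely use the following facts from \cite[\S\S1--3]{Groth}. Each $\bD(I\times-)$ is a derivator, strong if $\bD$ is, and restriction in the variable $I$ commutes with Kan extensions in the other variable. If $u$ is fully faithful, so are $u_!$ and $u_*$. Colimits over discrete categories are coproducts. In a cocartesian square, the cobase change of an isomorphism is an isomorphism.
\end{rem}

\begin{defn}
For an $\infty$-category $\cC$, let $\Ho(\cC)$ be the prederivator $I\mapsto\h\Fun(I,\cC)$. An \textbf{enhancement} of a prederivator $\bD$ is an $\infty$-category $\cC$, of any size, with an equivalence $\Ho(\cC)\simeq\bD$.
\end{defn}

If $\cC$ is bicomplete, then $\Ho(\cC)$ is a strong derivator on $\Cat$. For this, and for the comparison with derivators of model categories, see \cite{Lenz} and \cite[Chapter 7]{Cisinski}.

\begin{notation}
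Let $\Pi$ be a directed poset. An \emph{inverse system} of $k$-modules is a functor $B$ on $\Pi^\op$. Its derived limits $\dlim nB$ are the cohomology groups of the complex
\[ C^n(\Pi;B)=\prod_{s_0\le\dots\le s_n}B_{s_0},\qquad
(\delta c)(s_0,\dots,s_{n+1})=\sum_i(-1)^ic(s_0,\dots,\widehat{s_i},\dots,s_{n+1}). \]
Here and below, transition maps are omitted from formulas. Every class has a \emph{normalized} representative, which vanishes on chains with a repetition.
\end{notation}

\begin{theorem}[Mitchell \cite{Mitchell}]\label{thm:mitchell}
Restriction along a monotone map of directed posets with cofinal image induces isomorphisms on all derived limits. For every nonzero ring $k$, there is an inverse system $B$ of $k$-modules on $\omega_3$ with $\dlim4B\neq0$.
\end{theorem}

\begin{lem}\label{lem:shift}
Let $B$ be an inverse system on an infinite cardinal $\lambda$.
\begin{rome}
\item There is an exact sequence $0\to B\to F\xrightarrow{d}G\to A\to0$ whose connecting map $\dlim2A\to\dlim4B$ is bijective. If $\lambda=\kappa$ and $B$ has small values, then so do $F$, $G$ and $A$.
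\item If $\dlim4$ vanishes on all systems of small abelian groups on $\kappa$, then so does $\dlim n$ for each $n\ge4$.
\end{rome}
\end{lem}

\begin{proof}
The system $B$ embeds in the system $T(B)_\alpha=\prod_{\beta\le\alpha}B_\beta$, which has small values if $\lambda=\kappa$ and $B$ does. It is a product of systems that are constant on a final segment of $\lambda$, so its higher derived limits vanish. Hence $\dlim n(T(B)/B)\cong\dlim{n+1}B$ for $n\ge1$. This proves (ii), and (i) follows with $F=T(B)$ and $G=T(F/B)$.
\end{proof}

\section{A derivator without an enhancement}\label{sec:exotic}

In this section we turn a class in $\dlim4$ into a derivator. Let $k$ be a commutative ring, $\lambda$ an infinite regular cardinal, $B$ an inverse system of $k$-modules on $\lambda$, and $z\in\dlim4B$. Fix a sequence as in Lemma~\ref{lem:shift}(i), and a normalized cocycle $x\in C^2(\lambda;A)$ whose class is sent to $z$. We first describe the pieces to be glued.

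\begin{constr}
For $\alpha<\lambda$, let $R_\alpha$ be the commutative dg algebra with $k\oplus G_\alpha$ in degree $0$ and $F_\alpha$ in homological degree $1$, with differential $d$, in which the ideal $G_\alpha\oplus F_\alpha$ squares to zero. Thus $H_0R_\alpha=k\oplus A_\alpha$, and its subset $1+A_\alpha$ is a group of units isomorphic to $A_\alpha$.

A \textbf{module} is a family of dg $R_\alpha$-modules $M(\alpha)$ with functorial $R_\beta$-linear chain maps $M(\beta)\to M(\alpha)$ for $\alpha\le\beta$. Let $E_\beta$ be the module with $E_\beta(\alpha)=R_\alpha$ for $\alpha\le\beta$, and $E_\beta(\alpha)=0$ otherwise. The complex of maps from $E_\beta$ to $M$ is $M(\beta)$. In particular $E_\beta$ is homotopically projective, the complex of maps $E_\alpha\to E_\beta$ is $R_\alpha$ for $\alpha\le\beta$, and composition is given by multiplication.

The modules that vanish above an ordinal $\gamma<\lambda$ are the dg modules over the dg category spanned by the $E_\alpha$ with $\alpha\le\gamma$. They give a strong stable derivator $\bM_\gamma$, of which we consider two versions.
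\begin{itemize}[leftmargin=1.1cm]
\item In the \textbf{finite version}, $\Dia=\Dir$, and $\bM_\gamma(I)$ is the full subcategory of the derived category of $I$-diagrams of such modules spanned by the diagrams with perfect values. It is essentially small.
\item In the \textbf{large version}, $\Dia=\Cat$, $\lambda=\kappa$, all the $R_\alpha$ are small, and $\bM_\gamma(I)$ is the derived category of $I$-diagrams of small such modules. It is locally small.
\end{itemize}
\end{constr}

\begin{rem}\label{rem:central}
Let $\gamma\le\gamma'$. The inclusion of the modules vanishing above $\gamma$ has an exact right adjoint, which replaces the higher values by zero, and the unit is the identity. Hence $\bM_\gamma$ is a full sub-prederivator of $\bM_{\gamma'}$. The inclusion preserves left and right Kan extensions, since these are computed separately at each $\alpha$.

An element of $R_\gamma$ of degree $0$ acts by multiplication on every module vanishing above $\gamma$, and a boundary acts by a naturally null-homotopic map. Therefore $H_0R_\gamma$ acts on the identity functor of $\bM_\gamma(I)$. This action commutes with the functors $u^*$. On $\bM_\alpha\subseteq\bM_\gamma$, it is the action of $H_0R_\alpha$ restricted along $H_0R_\gamma\to H_0R_\alpha$.
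\end{rem}

We now form the union of the $\bM_\gamma$, twisted by the cocycle $x$.

\begin{constr}\label{constr:twist}
Put $c(\alpha,\beta,\gamma)=1+x(\alpha,\beta,\gamma)\in H_0R_\alpha$. For $I\in\Dia$, let $\bD_x(I)$ be the following category.
\begin{enumerate}[start=0,leftmargin=1.1cm]
\item Its objects are pairs $(\alpha,M)$, with $\alpha<\lambda$ and $M\in\bM_\alpha(I)$.
\item A morphism $(\alpha,M)\to(\beta,N)$ is a family of morphisms $f_\gamma\colon M\to N$ in $\bM_\gamma(I)$, for $\gamma\ge\alpha,\beta$, such that
\begin{equation}\label{eq:twist}
f_{\gamma'}=c(\beta,\gamma,\gamma')\circ f_\gamma\circ c(\alpha,\gamma,\gamma')^{-1}\qquad\text{for }\gamma\le\gamma'.
\end{equation}
\end{enumerate}
We call $f_\gamma$ the \emph{$\gamma$-component}. The cocycle identity reads
\[ c(\alpha,\gamma',\gamma'')\,c(\alpha,\gamma,\gamma')=c(\alpha,\gamma,\gamma'')\,c(\gamma,\gamma',\gamma''), \]
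and likewise for $\beta$. The last factor commutes with every morphism of $\bM_\gamma(I)$, so the bijections $f_\gamma\mapsto f_{\gamma'}$ in \eqref{eq:twist} are transitive. It follows that any single component can be prescribed arbitrarily and determines all the others. Morphisms are composed by composing their $\gamma$-components for large $\gamma$.

Functors and natural transformations in $\Dia$ act as they do in the $\bM_\gamma$, leaving the label $\alpha$ unchanged. This respects \eqref{eq:twist} by Remark~\ref{rem:central}, and makes $\bD_x$ a $k$-linear prederivator.
\end{constr}

\begin{prop}\label{prop:isder}
The prederivator $\bD_x$ is a strong stable derivator. It is essentially small in the finite version, and locally small in the large version.
\end{prop}

\begin{proof}
Let $\bD_x^{\gamma}$ be the full sub-prederivator of objects with label at most $\gamma$. Taking $\gamma$-components gives an equivalence $\bD_x^\gamma\to\bM_\gamma$. For $\gamma\le\gamma'$, the equivalence $\bD_x^{\gamma'}\to\bM_{\gamma'}$ carries $\bD_x^\gamma$ onto $\bM_\gamma$. So $\bD_x$ is the union of a chain of strong stable derivators, along full inclusions that preserve both Kan extensions. Each instance of an axiom involves fewer than $\lambda$ objects. As $\lambda$ is regular, it can be checked in a single $\bD_x^\gamma$. The size statements follow from those for the $\bM_\gamma$.
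\end{proof}

To detect the twist, we only need diagrams of a very simple shape. Let $Q$ be a finite poset with no chain $v<w<w'$, and let $\ell\colon Q\to\gamma+1$ be monotone. Call a strict diagram of modules $M$ on $Q$ \textbf{unipotent} if $M_v=E_{\ell v}$ for all $v$ and its structure maps $M_{vw}$ lie in $1+G_{\ell v}$. Call a morphism of $\bM_\gamma(Q)$ between such diagrams \textbf{unipotent} if its value at each $v$ lies in $1+A_{\ell v}$. Finally, define
\[ \partial\colon\prod_vF_{\ell v}\longrightarrow\prod_{v<w}F_{\ell v},\qquad(\partial f)_{vw}=f_v-f_w. \]

\begin{lem}\label{lem:quiver}
With this notation, the following hold.
\begin{rome}
\item For $N\in\bM_\gamma(Q)$, any isomorphisms $N_v\cong E_{\ell v}$ in $\bM_\gamma([0])$ are the values of an isomorphism from $N$ to a strict diagram with values $E_{\ell v}$.
\item A unipotent morphism between unipotent diagrams is represented by a pair
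\[ (a,h)\in\prod_vG_{\ell v}\times\prod_{v<w}F_{\ell v}. \]
Two representatives of the same morphism differ by $(df,\partial f)$, for some $f\in\prod_vF_{\ell v}$. Composition adds representatives, and restriction to a subposet restricts them. For $g\in G_\gamma$, multiplication by $1+g$ is represented by $((g)_v,0)$.
\end{rome}
\end{lem}

\begin{proof}
The category $Q$ is free on its arrows $v<w$. So a strict diagram $M$ has a resolution by free diagrams
\[ 0\to\bigoplus_{v<w}w_!M_v\to\bigoplus_vv_!M_v\to M\to0. \]
When the $M_v$ are homotopically projective, this gives the usual description of morphisms $M\to N$ in the derived category. They are represented by chain maps $\varphi_v\colon M_v\to N_v$ and homotopies $h_{vw}\colon M_v\to N_w$ with $dh_{vw}=N_{vw}\varphi_v-\varphi_wM_{vw}$. Representatives are taken modulo the families
\[ (df_v,\ N_{vw}f_v-f_wM_{vw}+de_{vw}), \]
where $f_v$ has degree $1$ and $e_{vw}$ has degree $2$. The composite of $(\varphi,h)$ and $(\varphi',h')$ is $(\varphi'_v\varphi_v,\ h'_{vw}\varphi_v+\varphi'_wh_{vw})$.

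For (i), represent the inverses of the given isomorphisms by quasi-isomorphisms $\varphi_v\colon E_{\ell v}\to N_v$. By homotopical projectivity there are maps $M_{vw}\colon E_{\ell v}\to E_{\ell w}$ and homotopies $h_{vw}$ as above, and the resulting morphism $M\to N$ is invertible. For (ii), write $\varphi_v=1+a_v$. The formulas reduce to the stated ones, because $R_\alpha$ vanishes in degree $2$ and $G_\alpha\oplus F_\alpha$ squares to zero.
\end{proof}

\begin{theorem}\label{thm:exotic}
If the restriction of $\bD_x$ to finite posets has an enhancement, then $z=0$.
\end{theorem}

\begin{proof}
Let $\Phi\colon\Ho(\cC)\to\bD_x$ be an equivalence over finite posets. Let $Q$ be the poset of subsets of $\lambda$ with one or two elements, and set $\ell v=\max v$. Let $\Pi$ be the directed poset of nonempty finite subsets $S\subset\lambda$. We write $mS=\max S$, and $Q_S\subset Q$ for the finite poset of those $v$ contained in $S$.

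\emph{Step 1: a compatible family of finite diagrams.} For $\sigma\le\tau$, call a morphism $(\alpha,E_\sigma)\to(\beta,E_\tau)$ of $\bD_x([0])$ unipotent if one of its components lies in $1+A_\sigma$. By \eqref{eq:twist}, all of them then do. Such morphisms are closed under composition, and for $\sigma=\tau$ they have unipotent inverses.

Choose a unipotent morphism $(\ell v,E_{\ell v})\to(\ell w,E_{\ell w})$ for each $v<w$ in $Q$. This defines a functor $Y_0\colon Q\to\bD_x([0])$. The nerve of $Q$ is $1$-dimensional, so there is a diagram $Y\colon Q\to\cC$ whose image in $\h\cC\simeq\bD_x([0])$ is isomorphic to $Y_0$. Put $X_S=\Phi(Y|_{Q_S})\in\bD_x(Q_S)$. Pseudonaturality of $\Phi$ provides isomorphisms
\[ \theta_{ST}\colon X_T|_{Q_S}\to X_S\quad\text{with}\quad\theta_{SU}=\theta_{ST}\circ\theta_{TU}|_{Q_S}\qquad(S\subseteq T\subseteq U). \]It also identifies the underlying diagram of $X_S$ with $Y_0|_{Q_S}$, compatibly with the $\theta_{ST}$.

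\emph{Step 2: normalization.} Fix $S$ and a large $\gamma$. Apply Lemma~\ref{lem:quiver}(i) to the $\gamma$-components of the identifications $(X_S)_v\cong(\ell v,E_{\ell v})$. This replaces $X_S$ by an isomorphic object $(mS,M_S)$, where $M_S$ is a strict diagram with values $E_{\ell v}$, in such a way that the identifications have the identity as $\gamma$-component. They are therefore unipotent. It follows that each $M_S$ is a unipotent diagram, and that the $mT$-component
\[ t_{ST}\colon M_T|_{Q_S}\to M_S \]
of $\theta_{ST}$ is a unipotent morphism. Now take $mU$-components in the identity of Step~1. By \eqref{eq:twist}, and since $x$ is normalized, we get
\begin{equation}\label{eq:t}
t_{SU}=c(mS,mT,mU)\circ t_{ST}\circ t_{TU}|_{Q_S}.
\end{equation}

\emph{Step 3: the obstruction.} Consider the inverse systems on $\Pi$ given by
\[ G^0_S=\prod_{v\in Q_S}G_{\ell v},\qquad F^0_S=\prod_{v\in Q_S}F_{\ell v},\qquad F^1_S=\prod_{v<w\text{ in }Q_S}F_{\ell v}. \]
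The transition maps of $G$ and $F$ embed the systems $m^*G$ and $m^*F$ in $G^0$ and $F^0$. Moreover, $m^*F$ is the kernel of $\partial\colon F^0\to F^1$. Indeed, if $\partial f=0$, then $f_{\{\alpha,\beta\}}=f_{\{\beta\}}$ for $\alpha<\beta$, and $f_{\{\alpha\}}$ is the image of $f_{\{\alpha,mS\}}=f_{\{mS\}}$.

Lift $m^*x$ to a cochain $\tilde x\in C^2(\Pi;m^*G)$. Representatives of the $t_{ST}$, as in Lemma~\ref{lem:quiver}(ii), form cochains $a\in C^1(\Pi;G^0)$ and $h\in C^1(\Pi;F^1)$. By that lemma and \eqref{eq:t}, there is a cochain $f\in C^2(\Pi;F^0)$ with
\[ \delta a+\tilde x=df,\qquad\delta h=\partial f. \]
Applying $\delta$ to the second equation gives $\partial\delta f=0$, so $w=\delta f$ belongs to $C^3(\Pi;m^*F)$. Applying $\delta$ to the first gives $dw=\delta\tilde x$. By the definition of the connecting map, the class $m^*z$ is therefore represented by $\delta w\in C^4(\Pi;m^*B)$. But $\delta w=\delta\delta f=0$. As $m$ is surjective, Theorem~\ref{thm:mitchell} shows that $z=0$.
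\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take $\lambda=\omega_3$ and a nonzero class $z$ provided by Theorem~\ref{thm:mitchell}. By Proposition~\ref{prop:isder} and Theorem~\ref{thm:exotic}, the finite version of $\bD_x$ has the required properties.
\end{proof}

\begin{rem}
The derivator $\bD_x$ is a directed union of full sub-derivators, each of which comes from a dg category. So it also satisfies the usual variants of the axioms, such as Heller's form of strongness, where $[1]$ is replaced by any finite free category in $\Dia$.
\end{rem}

\section{Gluing along the Grothendieck construction}\label{sec:gluing}

We turn to the positive results. From now on, $\bD$ is a locally small strong derivator on $\Cat$. In this section we extend $\bD$ to small $\infty$-categories, and show that morphisms of $\bD$ can be realized by enlarging the shape of a diagram. We first record a standard consequence of strongness.

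\begin{lem}\label{lem:span}
Every span in $\bD(I)$ is isomorphic to the underlying span of a cocartesian square of $\bD(I\times-)$. The underlying square of a cocartesian square is a weak pushout in $\bD(I)$.
\end{lem}

\begin{proof}
We may take $I=[0]$. Write $0\colon[0]\to[1]$ for the source. For $B\in\bD([0])$, the object $0_*B$ has underlying arrow $B\to\ast$, and by (Der2) every object of $\bD([1])$ with terminal target is of this form.

Given a span $B\leftarrow A\to C$, lift $A\to C$ to an object $V\in\bD([1])$. The map $A\to B$ corresponds to a map $V\to0_*B$, which we lift to $\bD([1]\times[1])$. Restricting this square gives a coherent span, and its left Kan extension is the desired cocartesian square.

Next, let $S$ be a coherent span with underlying diagram $B\leftarrow A\to C$, and consider a cocone on the latter with vertex $T$. We must lift the cocone to a map from $S$ to the constant span at $T$. Extend both spans to squares by right Kan extension, which adds a terminal corner. These squares have underlying arrows $V\to0_*B$ and $V_T\to0_*T$ in $\bD([1])$, where $V_T$ is constant at $T$. By fullness, the maps $A\to T$ and $C\to T$ lift to $V\to V_T$. The map $B\to T$ induces $0_*B\to0_*T$. The two resulting maps $V\to0_*T$ agree, since they agree at $0$. Using fullness again, we obtain a map of squares, which restricts to the required map of spans.
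\end{proof}

\begin{constr}\label{constr:groth}
Let $f,g\colon J\to I$ be functors of small categories, and let $M$ be the covariant Grothendieck construction of this parallel pair. It has full inclusions $i\colon J\to M$ and $j\colon I\to M$ whose images partition its objects. The remaining hom-sets are
\[ M(ia,jb)=I(fa,b)\sqcup I(ga,b),\qquad M(jb,ia)=\emptyset. \]
The cocartesian arrows define natural transformations $\sigma\colon i\Rightarrow jf$ and $\tau\colon i\Rightarrow jg$.
\end{constr}

\begin{prop}\label{prop:glue}
Let $X\in\bD(I)$ and $\varphi\colon f^*X\to g^*X$. There is an object $Z\in\bD(M)$ with isomorphisms $j^*Z\cong X$ and $i^*Z\cong f^*X$, under which $\sigma^*_Z$ is the identity and $\tau^*_Z$ is $\varphi$.
\end{prop}

\begin{proof}
Put $Y=f^*X$. The transformations $\sigma$ and $\tau$, applied to $i_!Y$, induce a map
\[ f_!Y\sqcup g_!Y\longrightarrow j^*i_!Y. \]
It is invertible by (Der4), because $i\downarrow jb$ is the disjoint union of $f\downarrow b$ and $g\downarrow b$. Hence the adjuncts of $\id$ and $\varphi$ define a map $\psi\colon j^*i_!Y\to X$. By Lemma~\ref{lem:span}, we can complete the span
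\[ i_!Y\xleftarrow{\ \varepsilon\ }j_!j^*i_!Y\xrightarrow{\ j_!\psi\ }j_!X \]
to a cocartesian square, with maps $s\colon i_!Y\to Z$ and $t\colon j_!X\to Z$.

By (Der4), the functor $i^*j_!$ takes initial values. So $i^*j_!\psi$ is invertible, and hence so is $i^*s$. Since $j_!$ is fully faithful, $j^*\varepsilon$ is invertible, and hence so is $j^*t$. This gives the isomorphisms $Y\cong i^*Z$ and $X\cong j^*Z$. Under the second one, $j^*s$ is $\psi$. The last assertion follows from the naturality of $\sigma^*$ and $\tau^*$ with respect to $s$.
\end{proof}

The link with $\infty$-categories is the following theorem. We write $y\colon\cK\to\Psh(\cK)$ for the Yoneda embedding into presheaves of small spaces, and $\Hom_!$ for the category of cocontinuous morphisms of derivators.

\begin{theorem}[Cisinski {\cite[Corollaire 3.26]{CisinskiKan}}]\label{thm:cisinski}
For every small category $I$, evaluation at $y$ is an equivalence $\Hom_!(\Ho(\Psh(I)),\bD)\simeq\bD(I)$.
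\end{theorem}

\begin{defn}
For a small $\infty$-category $\cK$, put $\oD(\cK)=\Hom_!(\Ho(\Psh(\cK)),\bD)$. For $u\colon\cK\to\cL$, let $u^*$ be precomposition with $u_!\colon\Psh(\cK)\to\Psh(\cL)$. This makes $\oD$ a pseudofunctor on the homotopy $2$-category of small $\infty$-categories. We identify its restriction to $\Cat$ with $\bD$, by Theorem~\ref{thm:cisinski}.

A \textbf{chart} is a pair $(\cK,X)$ with $X\in\oD(\cK)$. A \textbf{map of charts} $(\cK,X)\to(\cL,Z)$ is a functor $u\colon\cK\to\cL$ with an isomorphism $u^*Z\cong X$. Composing $X$ with $y$ gives a morphism of prederivators $\Ho(\cK)\to\bD$, whose components we denote by
\[ X_J\colon\h\Fun(J,\cK)\to\bD(J),\qquad a\mapsto a^*X. \]
We say that $X$ \textbf{inverts} a map of $\Psh(\cK)$, or of $\cK$, if it sends it to an isomorphism of $\bD([0])$.
\end{defn}

Part (i) of the next lemma is the well-known universal property of Bousfield localizations of derivators.

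\begin{lem}\label{lem:loc}
\begin{rome}
\item Let $L\colon\cP\to\cP'$ be the localization of a presentable $\infty$-category at a small set of maps $\Sigma$. Precomposition with $L$ identifies $\Hom_!(\Ho(\cP'),\bD)$ with the full subcategory of $\Hom_!(\Ho(\cP),\bD)$ of morphisms that invert $\Sigma$.
\item If $q\colon\cK\to\cK[W^{-1}]$ is a localization of small $\infty$-categories, then $q^*$ is fully faithful, and its essential image consists of the $X\in\oD(\cK)$ that invert $W$.
\item The pseudofunctor $\oD$ takes small coproducts to products.
\end{rome}
\end{lem}

\begin{proof}
For (i), let $R$ be the fully faithful right adjoint of $L$. The adjunction passes to prederivators, so precomposition with $L$ is fully faithful. Suppose that $X$ is cocontinuous and inverts $\Sigma$. The class of maps that $X$ inverts satisfies $2$-out-of-$3$. By (Der2) and cocontinuity, it is closed under coproducts and pushouts in the arrow category. It is thus strongly saturated, and so contains the units $\id\to RL$ \cite[\S5.5.4]{HTT}. Hence $X\cong(XR)L$ by (Der2). The morphism $XR$ is cocontinuous, because $L$ is cocontinuous and essentially surjective at each level.

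Part (ii) is the case of $q_!$, which is the localization of $\Psh(\cK)$ at $y(W)$. For (iii), recall that the last vertex functor $\Delta_{/\cK}\to\cK$, from the category of simplices, is a localization \cite[Proposition 7.3.15]{Cisinski}. So the claim follows from (ii) and (Der1).
\end{proof}

We now mark arrows of the Grothendieck construction and localize, which transfers Proposition~\ref{prop:glue} to $\infty$-categories.

\begin{prop}\label{prop:realize}
Let $(\cK,X)$ be a chart, let $f,g\colon\cJ\to\cK$ be functors from a small $\infty$-category, and let $\varphi\colon f^*X\to g^*X$. There are a map of charts $u\colon(\cK,X)\to(\cL,Z)$ and a natural transformation $\alpha\colon uf\Rightarrow ug$ such that $\alpha^*_Z$ corresponds to $\varphi$ under $u^*Z\cong X$. If $\varphi$ is invertible, we may take $\alpha$ to be invertible.
\end{prop}

\begin{proof}
Let $p\colon J\to\cJ$ and $q\colon I\to\cK$ be the last vertex functors from the categories of simplices. The functors $f$ and $g$ induce $f',g'\colon J\to I$ with $qf'=fp$ and $qg'=gp$. Proposition~\ref{prop:glue}, applied to $q^*X$ and $p^*\varphi$, gives an object $Z'\in\bD(M)$. Let $r\colon M\to\cL$ be the localization at all the arrows that $Z'$ inverts. By Lemma~\ref{lem:loc}(ii), we have $Z'\cong r^*Z$ for some $Z\in\oD(\cL)$.

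As $j^*Z'\cong q^*X$, the functor $rj$ inverts every arrow that $q$ inverts. So $rj\simeq uq$ for a functor $u\colon\cK\to\cL$. As $q^*$ is fully faithful, the isomorphism $q^*u^*Z\cong q^*X$ comes from an isomorphism $u^*Z\cong X$. The transformation $r\sigma$ is invertible. Since $p$ is a localization, the composite $(r\tau)(r\sigma)^{-1}\colon ufp\Rightarrow ugp$ comes from some $\alpha\colon uf\Rightarrow ug$. By construction, $\alpha^*_Z$ and $\varphi$ correspond after applying the faithful functor $p^*$. Finally, if $\varphi$ is invertible, then so is $r\tau$, and hence so is $\alpha$.
\end{proof}

\begin{cor}\label{cor:seq}
Let $(\cK_0,X^0)\to(\cK_1,X^1)\to\cdots$ be maps of charts, and let $\cK_\omega$ be the colimit of the $\cK_n$. There is an $X^\omega\in\oD(\cK_\omega)$ whose restriction to each $\cK_n$ is isomorphic to $X^n$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:loc}(iii), the $X^n$ define a chart $(\cK,X)$ with $\cK=\coprod_n\cK_n$. The transition maps define a functor $g\colon\cK\to\cK$ and an isomorphism $X\cong g^*X$. Proposition~\ref{prop:realize} gives a map of charts $u\colon(\cK,X)\to(\cL,Z)$ and an equivalence $u\simeq ug$. This is a cocone on the sequence, so it induces a functor $\cK_\omega\to\cL$. We let $X^\omega$ be the restriction of $Z$ along this functor.
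\end{proof}

\section{Comparison with infinity: small case}\label{sec:small}

Our next task is to show that every small set of objects of $\bD([0])$ spans a prederivator that has an enhancement. As noted in the introduction, this should be compared with \cite{ArlinThesis}. We use the following approximation theorem, in the form dual to \cite[\S7.6]{Cisinski}.

\begin{theorem}\label{thm:approx}
A functor between $\infty$-categories with finite colimits is an equivalence if it preserves finite colimits and induces an equivalence of homotopy categories.
\end{theorem}

\begin{defn}
Let $\cK$ be a small $\infty$-category with finite colimits. Its \textbf{comparison maps} are the maps $\emptyset\to y(\emptyset)$ and $yb\sqcup_{ya}yc\to y(b\sqcup_ac)$ in $\Psh(\cK)$. A chart $(\cK,X)$ is \textbf{exact} if $\cK$ has finite colimits and $X$ inverts the comparison maps. It is \textbf{saturated} if, in addition, $X_{[0]}\colon\h\cK\to\bD([0])$ is full and conservative.
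\end{defn}

\begin{rem}\label{rem:restrict}
Let $\cP$ be presentable, let $Y\colon\Ho(\cP)\to\bD$ be cocontinuous, and let $\cK\subseteq\cP$ be a small full subcategory closed under finite colimits. The induced colimit-preserving functor $\Psh(\cK)\to\cP$ inverts the comparison maps. So its composite with $Y$ is an exact chart on $\cK$, which we call the \emph{restriction} of $Y$.
\end{rem}

\begin{lem}\label{lem:faithful}
If $(\cK,X)$ is exact and $X_J$ is full and conservative, then $X_J$ is faithful.
\end{lem}

\begin{proof}
By cocontinuity, exactness and (Der2), the chart takes the initial object of $\Fun(J,\cK)$ to an initial object, and pushout squares to cocartesian squares. In particular, $X_J$ preserves finite coproducts.

Let $s,t\colon a\to b$ satisfy $X_J(s)=X_J(t)$. Let $w\colon b\to c$ be the cobase change of the codiagonal $a\sqcup a\to a$ along $(s,t)$, so that $ws=wt$ in the homotopy category. By the weak pushout property of Lemma~\ref{lem:span}, the map $X_J(w)$ has a retraction. By fullness, this retraction is $X_J(r)$ for some $r$. By conservativity, $rw$ is invertible. Hence $s=t$.
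\end{proof}

\begin{prop}\label{prop:saturate}
Every chart admits a map to a saturated chart.
\end{prop}

\begin{proof}
A chart $(\cK,X)$ maps to the exact chart $(\cK_0,X^0)$ obtained by restricting $X$ to the closure of $y(\cK)$ under finite colimits. We construct exact charts $(\cK_n,X^n)$ and maps of charts $u_n\colon(\cK_n,X^n)\to(\cK_{n+1},X^{n+1})$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=1.1cm]
\item The functor $u_n$ preserves finite colimits, and inverts every map of $\cK_n$ that $X^n$ inverts.
\item For all $a,b\in\cK_n$, the functor $X^{n+1}_{[0]}$ is surjective on morphisms from $u_na$ to $u_nb$.
\end{enumerate}

Given $(\cK_n,X^n)$, let $\cJ$ be the set of triples $(a,b,\varphi)$, where $a,b\in\cK_n$ and $\varphi\colon X^n_{[0]}(a)\to X^n_{[0]}(b)$. It is small because $\bD$ is locally small. Apply Proposition~\ref{prop:realize} to the two projections $\cJ\to\cK_n$. We obtain a map of charts $v\colon(\cK_n,X^n)\to(\cL,Z)$ with the surjectivity property in (b).

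Let $\Sigma$ be the image under $v_!$ of the set consisting of the comparison maps of $\cK_n$ and the maps $y(w)$, for $w$ inverted by $X^n$. Then $Z$ inverts $\Sigma$. By Lemma~\ref{lem:loc}(i), it factors through a cocontinuous morphism $Y\colon\Ho(\cP')\to\bD$, where $\cP'$ is the localization of $\Psh(\cL)$ at $\Sigma$. Let $\cK_{n+1}\subseteq\cP'$ be the closure of the image of $\cL$ under finite colimits, and let $X^{n+1}$ be the restriction of $Y$. The functor $\cL\to\cK_{n+1}$ is a map of charts. Its composite $u_n$ with $v$ satisfies (b), and it satisfies (a) by the choice of $\Sigma$.

Now take $(\cK_\omega,X^\omega)$ as in Corollary~\ref{cor:seq}. The $\infty$-category $\cK_\omega$ has finite colimits, and the functors $\cK_n\to\cK_\omega$ preserve them \cite[Proposition 5.5.7.11]{HTT}. Every finite diagram in $\cK_\omega$ comes from some $\cK_n$, so $X^\omega$ is exact. Properties (a) and (b) depend only on the isomorphism classes of $X^n$ and $X^{n+1}$. They therefore show that $X^\omega_{[0]}$ is conservative and full.
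\end{proof}

\begin{lem}\label{lem:rigid}
If $u\colon(\cK,X)\to(\cL,Z)$ is a map of saturated charts, then $u$ is fully faithful.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:faithful}, both $X_{[0]}$ and $Z_{[0]}$ are fully faithful, and hence so is $\h u$. For a span in $\cK$, consider the maps
\[ y(ub)\sqcup_{y(ua)}y(uc)\longrightarrow y(ub\sqcup_{ua}uc)\longrightarrow y(u(b\sqcup_ac)). \]
The first one and the composite are inverted by $Z$, as $Z$ and $X$ are exact. Since $Z_{[0]}$ is conservative, $u$ preserves pushouts. Similarly, it preserves the initial object.

Let $\cL'\subseteq\cL$ be the full subcategory of objects equivalent to one in the image of $u$. As $\h u$ is full, every span in $\cL'$ is equivalent to the image of a span in $\cK$. So $\cL'$ is closed under finite colimits, and Theorem~\ref{thm:approx} shows that $\cK\to\cL'$ is an equivalence.
\end{proof}

Saturation is a condition on $\bD([0])$ only, but it controls diagrams of all shapes.

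\begin{theorem}\label{thm:local}
Let $(\cK,X)$ be a saturated chart and $J$ a small category. Then $X_J$ is fully faithful. Its essential image consists of the objects of $\bD(J)$ whose values lie in the essential image of $X_{[0]}$.
\end{theorem}

\begin{proof}
The functor $X_J$ is conservative, since $X_{[0]}$ is and equivalences in $\Fun(J,\cK)$ are detected pointwise. Let $a,b\colon J\to\cK$ and $\varphi\colon a^*X\to b^*X$. Propositions~\ref{prop:realize} and~\ref{prop:saturate} give a map $u\colon(\cK,X)\to(\cL,Z)$ to a saturated chart, and a transformation $\alpha\colon ua\Rightarrow ub$ that induces $\varphi$. By Lemma~\ref{lem:rigid}, we have $\alpha=u\beta$ for some $\beta\colon a\Rightarrow b$, and then $X_J(\beta)=\varphi$. Thus $X_J$ is full, and it is faithful by Lemma~\ref{lem:faithful}.

Let $Y\in\bD(J)$ have values in the essential image of $X_{[0]}$. Map the chart $(\cK\sqcup J,(X,Y))$ to a saturated chart $(\cL,Z)$. This gives a fully faithful functor $u\colon\cK\to\cL$ with $u^*Z\cong X$, and a diagram $a\colon J\to\cL$ with $a^*Z\cong Y$. Since $Z_{[0]}$ is fully faithful, the values of $a$ lie in the essential image of $u$. Hence $a\simeq ua'$ for some $a'\colon J\to\cK$, and $X_J(a')\cong Y$.
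\end{proof}

For a set $S$ of objects of $\bD([0])$, let $\bD_S\subseteq\bD$ be the full sub-prederivator of diagrams whose values are isomorphic to elements of $S$.

\begin{cor}\label{cor:small}
If $S$ is small, then $\bD_S\simeq\Ho(\cK)$ for a small $\infty$-category $\cK$.
\end{cor}

\begin{proof}
By (Der1), the set $S$ defines a chart with discrete shape. Map it to a saturated chart, and let $\cK$ be the full subcategory of objects whose image is isomorphic to an element of $S$. We conclude by Theorem~\ref{thm:local}.
\end{proof}

\begin{cor}\label{cor:compact}
If $\bD$ is stable and the triangulated category $\bD([0])$ is compactly generated, then $\bD\simeq\Ho(\Ind(\cK))$ for a small stable $\infty$-category $\cK$.
\end{cor}

\begin{proof}
The compact objects form an essentially small triangulated subcategory of $\bD([0])$. Arguing as above, we find a saturated chart $(\cK,X)$ for which they are the essential image of $X_{[0]}$. For $a\in\cK$ and any small category $J$, Theorem~\ref{thm:local} shows that there is a unique homotopy class of maps from the classifying space of $J$ to $\Map(a,\emptyset)$. So $\cK$ is pointed. Its suspension functor is an equivalence by Theorem~\ref{thm:approx}, and hence $\cK$ is stable \cite[Corollary 1.4.2.27]{HA}.

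The $\infty$-category $\Ind(\cK)$ is the localization of $\Psh(\cK)$ at the comparison maps. Thus $X$ induces a cocontinuous morphism $Y\colon\Ho(\Ind(\cK))\to\bD$. Its component at $[0]$ is triangulated, preserves coproducts, and identifies $\h\cK$ with the compact objects of $\bD([0])$. By d\'evissage, this component is an equivalence. The restriction of $Y$ to any small full subcategory closed under finite colimits is then saturated. Every small diagram lies in such a subcategory, so $Y$ is an equivalence by Theorem~\ref{thm:local}.
\end{proof}

\section{Comparison with infinity: large case}\label{sec:large}

It remains to assemble the enhancements of Corollary~\ref{cor:small} into an enhancement of $\bD$. The following theorem tells us how much of the gluing data the derivator retains.

\begin{theorem}[Arlin \cite{Arlin}]\label{thm:arlin}
For small $\infty$-categories $\cK$ and $\cL$, the functor
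\[ \h\Fun(\cK,\cL)\longrightarrow\Hom(\Ho(\cK),\Ho(\cL)) \]
to the category of morphisms of prederivators on $\Cat$ is an equivalence.
\end{theorem}

\begin{lem}\label{lem:yoneda}
\begin{rome}
\item A functor $u$ between small $\infty$-categories is fully faithful if $\Ho(u)$ is levelwise fully faithful.
\item A locally small $\infty$-category $\cC$ is bicomplete if $\Ho(\cC)$ is a derivator on $\Cat$.
\end{rome}
\end{lem}

\begin{proof}
Every small space is equivalent to the classifying space $|J|$ of a small category. Hence a map of small spaces is an equivalence if it induces bijections on all the sets of homotopy classes $[|J|,-]$. Moreover, $[|J|,\Map(a,b)]$ is the set of morphisms between the constant $J$-diagrams at $a$ and $b$. This proves (i).

For (ii), let $X\colon I\to\cC$ be a diagram on a small category, let $p\colon I\to[0]$, and let $\eta\colon X\to p^*p_!X$ be the unit in the derivator $\Ho(\cC)$. For $b\in\cC$, it induces a map of small spaces
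\[ \Map(p_!X,b)\longrightarrow\Map(X,p^*b). \]
On $[|J|,-]$, this is the map induced by the pullback of $\eta$ to $I\times J$. It is bijective because $p_!$ commutes with restriction along $J\to[0]$. So $\eta$ is a colimit cone. Thus $\cC$ has small coproducts and pushouts, and hence all small colimits. The case of limits is dual.
\end{proof}

By an \emph{inverse system of spaces} we mean a functor of $\infty$-categories from $\kappa^\op$ to spaces. Its limit is the space of sections of the corresponding right fibration over $\kappa$.

\begin{prop}\label{prop:gerbe}
There is an inverse system $E$ of small $2$-connected spaces such that, if $\lim E$ is nonempty, then $\bD\simeq\Ho(\cC)$ for a locally small bicomplete $\infty$-category $\cC$.
\end{prop}

\begin{proof}
Write the set of objects of $\bD([0])$, up to isomorphism, as an increasing union of small sets $S_\alpha$, for $\alpha<\kappa$, and put $\bD_\alpha=\bD_{S_\alpha}$. As $\kappa$ is regular, $\bD$ is the union of the $\bD_\alpha$. By Corollary~\ref{cor:small}, we can choose equivalences $\Ho(\cK_\alpha)\simeq\bD_\alpha$ with $\cK_\alpha$ small.

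Let $\Cat_\infty$ be the $\infty$-category of small $\infty$-categories. Let $\h_2\Cat_\infty$ be its homotopy $(2,1)$-category, obtained by replacing each mapping space by its fundamental groupoid. By Theorem~\ref{thm:arlin}, the objects $\cK_\alpha$ extend to a pseudofunctor
\[ \xi\colon\kappa\longrightarrow\h_2\Cat_\infty \]
such that $\Ho\circ\,\xi$ is pseudonaturally equivalent to the chain $(\bD_\alpha)$. Its transition functors $\cK_\alpha\to\cK_\beta$ are fully faithful, by Lemma~\ref{lem:yoneda}(i). Form the pullback of $\infty$-categories
\[ \cE=\kappa\times_{\h_2\Cat_\infty}\Cat_\infty\longrightarrow\kappa. \]

There is an object of $\cE$ over each $\alpha$. For $\alpha\le\beta$, the mapping space from an object over $\alpha$ to an object over $\beta$ is the universal cover of the component of $\Map(\cK_\alpha,\cK_\beta)$ containing the transition functor. In particular, it is small and simply connected. Postcomposition with a fully faithful functor $\cK_\beta\to\cK_\gamma$ is an inclusion of components $\Map(\cK_\alpha,\cK_\beta)\to\Map(\cK_\alpha,\cK_\gamma)$, so it is an equivalence on these covers. It follows that every arrow of $\cE$ is cartesian, and that $\cE\to\kappa$ is equivalent to a right fibration. Its fibers are connected and have small simply connected loop spaces. It thus straightens to an inverse system $E$ of small $2$-connected spaces.

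A point of $\lim E$ is a lift of $\xi$ to a functor $\kappa\to\Cat_\infty$. Let $\cC$ be the colimit of this chain of fully faithful functors. It is locally small, and it is the union of full subcategories $\cC_\alpha\simeq\cK_\alpha$. Every small diagram in $\cC$ lies in some $\cC_\alpha$, so $\Ho(\cC)$ is the union of the $\Ho(\cC_\alpha)$. The chains $(\Ho(\cC_\alpha))$ and $(\bD_\alpha)$ are pseudonaturally equivalent, and the union of a chain of full sub-prederivators is its bicolimit. Hence $\Ho(\cC)\simeq\bD$, and $\cC$ is bicomplete by Lemma~\ref{lem:yoneda}(ii).
\end{proof}

We can now prove the criterion.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Clearly (i) implies (ii). Assume (ii), and let $z\in\dlim4B$ for a system $B$ of small abelian groups on $\kappa$. Take $k=\mathbb Z$ in Section~\ref{sec:exotic}. The large version of $\bD_x$ is a locally small strong stable derivator by Proposition~\ref{prop:isder}, so it has an enhancement. Theorem~\ref{thm:exotic} gives $z=0$, which proves (iii).

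Assume (iii). By Proposition~\ref{prop:gerbe}, it suffices to find a point in the limit of an inverse system $E$ of small $2$-connected spaces. We lift a point along the Postnikov tower of $E$, starting from the terminal system $\tau_{\le2}E$. Let $n\ge3$. Over a point of $\lim\tau_{\le n-1}E$, the fiber of $\tau_{\le n}E$ is an $n$-gerbe banded by the system of small abelian groups $\pi_nE$. It has a global point if and only if its class in $\dlim{n+1}\pi_nE$ is zero \cite[\S7.2.2]{HTT}. This group vanishes by Lemma~\ref{lem:shift}(ii). We obtain compatible points of all the spaces $\lim\tau_{\le n}E$, and hence a point of $\lim E$.
\end{proof}

Recall that the inaccessible cardinal $\kappa$ is \emph{weakly compact} if every tree of height $\kappa$ with small levels has a branch of length $\kappa$.

\begin{lem}\label{lem:tree}
Suppose that $\kappa$ is weakly compact.
\begin{rome}
\item Every inverse system of nonempty small spaces has a nonempty limit.
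\item For every functor $\cF$ from $\kappa^\op$ to locally small $\infty$-categories, the canonical functor $\h(\lim_\alpha\cF_\alpha)\to\lim_\alpha\h\cF_\alpha$ is an equivalence, where both limits are $\infty$-categorical.
\end{rome}
\end{lem}

\begin{proof}
For (i), represent the system by a right fibration over the nerve of $\kappa$ whose restriction to each ordinal $\alpha<\kappa$ is a simplicial set in $V_\kappa$. The strict sections over these ordinals form a tree with small levels. Each level is nonempty: a vertex over $\alpha$ extends to a section over $\alpha+1$, because $\alpha$ is final in $\alpha+1$. A branch of length $\kappa$ is a global section.

Applying (i) to path spaces, we see that the limit of a system of connected small spaces is connected. So $\pi_0\lim_\alpha M_\alpha\to\lim_\alpha\pi_0M_\alpha$ is bijective for every system $M$ of small spaces. In the case of mapping spaces, this says that the functor in (ii) is fully faithful. For essential surjectivity, fix an object of $\lim_\alpha\h\cF_\alpha$. Its lifts to the $\cF_\alpha$ form an inverse system of spaces, each of which is the universal cover of a component of the maximal $\infty$-groupoid in $\cF_\alpha$. These spaces are small and nonempty, so (i) provides a lift to $\lim_\alpha\cF_\alpha$.
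\end{proof}

For the converse direction we use the following result, which is stated in the reference in terms of the \v{C}ech cohomology of the cover of $\kappa$ by its initial segments.

\begin{theorem}[Bergfalk and Lambie-Hanson \cite{BLH}]\label{thm:BLH}
Assume $V=L$. Let $n\ge1$, and let $\lambda\ge\aleph_n$ be a regular cardinal that is not weakly compact. Then $\dlim n$ is nonzero on the inverse system $\alpha\mapsto\bigoplus_{\beta<\alpha}\mathbb Z/2$ on $\lambda$, whose transition maps are the projections.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that $\kappa$ is weakly compact. By Proposition~\ref{prop:gerbe} and Lemma~\ref{lem:tree}(i), every locally small strong derivator on $\Cat$ is equivalent to $\Ho(\cC)$ for a locally small bicomplete $\cC$. It remains to show that $\Ho$ induces equivalences on hom-categories.

Let $\cC$ and $\cC'$ be locally small, and write $\cC$ as the union of a chain of small full subcategories $\cC_\alpha$, for $\alpha<\kappa$. Any small set of functors $\cC_\alpha\to\cC'$, or of morphisms $\Ho(\cC_\alpha)\to\Ho(\cC')$, takes its values in a small replete full subcategory of $\cC'$. So Theorem~\ref{thm:arlin} also holds for the pair $(\cC_\alpha,\cC')$. The $\infty$-categories $\Fun(\cC_\alpha,\cC')$ are locally small, and Lemma~\ref{lem:tree}(ii) yields
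\begin{align*}
\h\Fun(\cC,\cC')&\simeq\lim\nolimits_\alpha\h\Fun(\cC_\alpha,\cC')\\
&\simeq\lim\nolimits_\alpha\Hom(\Ho(\cC_\alpha),\Ho(\cC'))\simeq\Hom(\Ho(\cC),\Ho(\cC')).
\end{align*}
The last step uses that $\Ho(\cC)$ is the bicolimit of the $\Ho(\cC_\alpha)$. This proves that $\Ho$ is a biequivalence.

Finally, if $V=L$ and $\kappa$ is not weakly compact, then Theorem~\ref{thm:BLH} with $n=4$ shows that condition (iii) of Theorem~\ref{thmB} fails. Hence so does condition (ii).
\end{proof}

\end{document}
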